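\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{DEF}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\G}{{\mathcal G}}
\newcommand{\hh}{{\mathcal H}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\cent}{{\mathcal Z}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\fm}{(\cdot,\cdot)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rd}{\dot{R}}
\newcommand{\rb}{\bar{R}}
\newcommand{\da}{\dot{\alpha}}
\newcommand{\db}{\dot{\beta}}
\newcommand{\ind}{{\mathrm{ind}}}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\markboth{THE CORE OF A GRLA}{THE CORE OF A GRLA}

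\centerline{\bf THE CORE OF A GENERALIZED REDUCTIVE LIE ALGEBRA,}
\centerline{a short route from the axioms to Lie tori}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}\centerline{\bf ABSTRACT}
\medskip
A theorem of Azam describes the core of a generalized reductive Lie
algebra, taken modulo its center, as a direct sum of centerless Lie
tori. We give a short proof from the axioms. Its starting point is a
bound for all Cartan integers, obtained by comparing the squared
lengths of two roots $\beta$ and $\beta-3\alpha$. The comparison works
for the complex valued form as it is given, and for isotropic and
non-isotropic roots alike. Consequently the proof needs no rescaling
or positivity of the form, no theory of extended affine root systems,
and no construction of indecomposable generalized reductive
subalgebras.

\vspace{5mm}\setcounter{section}{-1}
\section{\bf Introduction}

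The Lie algebras considered here go back to H\o egh-Krohn and
Torresani [HK-T]. When the non-isotropic roots form an indecomposable
set and no isotropic root is isolated, they are the {\it extended
affine Lie algebras} of [AABGP]. Allison and Gao [AG] described the
cores of the latter, and Yoshii [Y] and Neher [N1] axiomatized this
description under the name {\it Lie torus}; see [N2] for a survey.
Azam [A] dropped both conditions on the roots and called the resulting
objects {\it generalized reductive Lie algebras} (GRLAs for short).
His main theorem [A, Section 3] says that an indecomposable GRLA has a
Lie torus as its core modulo center, and identifies the type of this
torus. For an arbitrary GRLA he obtains a direct sum of centerless Lie
tori. Our purpose is to simplify the proof of these two statements.

Most of the work lies in finding the finite root system and the free
abelian group that grade the torus. In [A], following [AABGP], the
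form is rescaled on each component, the non-isotropic roots are shown
to have positive squared length, and this is used to bound the Cartan
integers. The form is then proved to be semidefinite, so that the
structure theory of extended affine root systems can supply the
grading. The general case is reduced to the indecomposable one by
constructing a generalized reductive subalgebra for each component.
The shortest earlier route to the finite root system that we know is
that of Morita and Yoshii [MY, Sections 2--3], which uses an argument
from [AKY]. It also rescales the form and proves positivity of the
squared lengths before bounding the Cartan integers, and it treats the
isotropic roots by a separate divisibility argument.

We bound the Cartan integers first, by one application of the triangle
inequality (Proposition \ref{bound}). Both the orthogonality of the
isotropic roots and the finite root system follow from this bound, and
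the question of signs never arises. That a bound exists without
positivity is known from Yousofzadeh's work on root supersystems; see
[Yo2, Proposition 1.11], which rests on [Yo1, Lemmas 3.7 and 3.8]. Our
contribution is the short proof of the bound and the arrangement of
the argument around it. The other steps adapt known arguments, which
are credited where they occur and proved in full.

Section 1 contains the bound and its two consequences. In Section 2 we
split the core into commuting subalgebras and find a grading group for
each of them. In Section 3 we check the axioms of a Lie torus for
these subalgebras modulo their centers, which proves the
indecomposable and the general case together. We quote only textbook
facts about $\mathfrak{sl}_2$-modules, finite root systems and
discrete subgroups of real vector spaces.

\vspace{5mm}
\section{\bf Roots of a generalized reductive Lie algebra}

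Our data are a complex Lie algebra $\G$, a bilinear form $\fm$ on $\G$
and a subalgebra $\hh$. The first two axioms are these.

\smallskip
GR1. $\fm$ is symmetric, invariant and nondegenerate.

GR2. $\hh$ is nonzero, finite dimensional and equal to its own
centralizer, and $\ad h$ is diagonalizable for every $h\in\hh$.

\smallskip\noindent
Thus $\G=\bigoplus_{\alpha\in\hh^\star}\G_\alpha$, where $\hh$ acts on
$\G_\alpha$ through $\alpha$, and $\G_0=\hh$. Let $R$ be the set of
{\it roots}, that is, of those $\alpha$ with $\G_\alpha\neq\{0\}$. By
invariance $(\G_\alpha,\G_\beta)=\{0\}$ for $\alpha+\beta\ne0$, so
$\G_\alpha$ and $\G_{-\alpha}$ are paired nondegenerately. Hence
$R=-R$, and each $\alpha\in\hh^\star$ equals $(t_\alpha,\cdot)$ for a
unique $t_\alpha\in\hh$. Pairing with $\hh$ and using invariance, one
gets
\begin{equation}\label{bracket}
[x,y]=(x,y)t_\alpha\qquad(x\in\G_\alpha,\ y\in\G_{-\alpha}).
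\end{equation}
Put $(\alpha,\beta)=(t_\alpha,t_\beta)$. Let $R^0$ be the set of
{\it isotropic} roots, those with $(\alpha,\alpha)=0$, and let
$R^\times=R\setminus R^0$. Three axioms remain.

\smallskip
GR3. $\ad x$ is locally nilpotent whenever $x\in\G_\alpha$ and
$\alpha\in R^\times$.

GR4. $R$ is discrete in $\hh^\star$.

GR5. $R^\times$ is nonempty.

\begin{DEF}
A {\it GRLA} is a triple $(\G,\fm,\hh)$ for which GR1--GR5 hold. It is
{\it indecomposable} if $R^\times$ has no partition into two nonempty
orthogonal subsets. Its {\it core} $\G_c$ is the subalgebra generated
by the spaces $\G_\alpha$, $\alpha\in R^\times$.
\end{DEF}

We fix a GRLA for the rest of the paper. The group generated by a set
$S$ of vectors is written $\la S\ra$, and the center of a Lie algebra
$\K$ is written $\cent(\K)$. For $(\alpha,\alpha)\neq0$ set
$$
\alpha^\vee=\frac{2\alpha}{(\alpha,\alpha)},\qquad
w_\alpha(\beta)=\beta-(\beta,\alpha^\vee)\alpha .
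$$
By (\ref{bracket}), for each $\alpha\in R^\times$ we can choose
$e_\alpha\in\G_\alpha$ and $f_\alpha\in\G_{-\alpha}$ whose bracket is
$h_\alpha:=2t_\alpha/(\alpha,\alpha)$. The element $h_\alpha$ acts on
$\G_\beta$ as the scalar $(\beta,\alpha^\vee)$, and
$(e_\alpha,h_\alpha,f_\alpha)$ is an $\mathfrak{sl}_2$-triple. The
following consequences are standard (compare [AABGP, Theorem I.1.29]).

\begin{lem}\label{sl2}
Let $\alpha\in R^\times$, $\beta\in R$ and $m=(\beta,\alpha^\vee)$.

(i) $m\in\ZZ$.

(ii) If $m\geq0$, then $\beta,\beta-\alpha,\ldots,\beta-m\alpha$ are
roots.

(iii) $w_\alpha(R)=R$ and $\dim\G_\alpha=1$.
\end{lem}

\begin{proof}
By GR3, for $x\in\G_\beta$ only finitely many of the vectors
$(\ad f_\alpha)^r(\ad e_\alpha)^sx$ are nonzero. They span the
$\mathfrak{sl}_2$-module generated by $x$. In a finite dimensional
$\mathfrak{sl}_2$-module the weights are integers, and $f^m$ is
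injective on the vectors of weight $m\geq0$. This gives (i) and (ii).
Applying (ii) to $\alpha$ or to $-\alpha$ gives $w_\alpha(\beta)\in R$.
Finally, the case $\beta=\alpha$ shows that $\ad f_\alpha$ is injective
on $\G_\alpha$, and by (\ref{bracket}) it maps $\G_\alpha$ into
$\CC t_\alpha$.
\end{proof}

The next proposition is the key step.

\begin{pro}\label{bound}
$|(\beta,\alpha^\vee)|\leq6$ for all $\alpha\in R^\times$ and
$\beta\in R$.
\end{pro}

\begin{proof}
For $\gamma\in R$ put $n(\gamma)=(\gamma,\alpha^\vee)\in\ZZ$ and
$q(\gamma)=(\gamma,\gamma)/(\alpha,\alpha)\in\CC$. Then
\begin{equation}\label{qn}
|q(\gamma)|\leq n(\gamma)\quad\hbox{whenever}\quad n(\gamma)>0,
\end{equation}
because either $q(\gamma)=0$, or
$n(\gamma)/q(\gamma)=(\alpha,\gamma^\vee)$ is a nonzero integer.

Since $R=-R$, it suffices to rule out $n(\beta)>6$. In that case
$\gamma=\beta-3\alpha$ is a root by Lemma \ref{sl2}(ii), and
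$n(\gamma)=n(\beta)-6>0$. Now
$$
q(\beta)-q(\gamma)=\frac{(\beta+\gamma,3\alpha)}{(\alpha,\alpha)}
=\frac32\big(n(\beta)+n(\gamma)\big),
$$
whereas (\ref{qn}) gives
$|q(\beta)-q(\gamma)|\leq n(\beta)+n(\gamma)$. This is a contradiction.
\end{proof}

We combine the bound with the usual Heisenberg algebra argument
(compare [AABGP, Lemma I.1.30]).

\begin{cor}\label{null}
$(R,R^0)=\{0\}$.
\end{cor}

\begin{proof}
Suppose that $\beta\in R$, $\delta\in R^0$ and
$c=(\beta,\delta)\neq0$. Let $S=R\cap(\beta+\ZZ\delta)$. Since
$(\beta+j\delta,\beta+j\delta)=(\beta,\beta)+2jc$, at most one element
of $S$ is isotropic. If $S$ were infinite, it would therefore contain
some $\alpha\in R^\times$, and the numbers
$(\alpha+j\delta,\alpha^\vee)=2+2jc/(\alpha,\alpha)$ with
$\alpha+j\delta\in S$ would be unbounded. So $S$ is finite by
Proposition \ref{bound}.

Choose $x\in\G_\delta$ and $y\in\G_{-\delta}$ with $[x,y]=t_\delta$.
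They act on the nonzero space $\bigoplus_{\gamma\in S}\G_\gamma$ by
operators $X$ and $Y$ with $[X,Y]=c\cdot\mathrm{id}$, and $X$ is
nilpotent because $S$ is finite. For the least $r\geq1$ with $X^r=0$
we get $0=[X^r,Y]=rcX^{r-1}$, a contradiction.
\end{proof}

We use Bourbaki's definition of a root system, which involves no inner
product, except that we count $0$ as a root. So a {\it finite root
system} in a real vector space $E$ is a finite spanning set
$\Delta\ni0$ with the following property. For each
$a\in\Delta^\times:=\Delta\setminus\{0\}$ there is a linear form
$\check a$ on $E$ such that $\check a(a)=2$,
$\check a(\Delta)\subseteq\ZZ$, and the reflection
$v\mapsto v-\check a(v)a$ preserves $\Delta$. The set of
{\it indivisible} roots is
$\Delta_\ind=\{a\in\Delta\mid a/2\notin\Delta\}$. We need the
following facts from [B, Chapter VI, \S1].

\smallskip
(F1) The forms $\check a$ are unique; their values on $\Delta$ are the
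{\it Cartan integers}. The set $\Delta$ is the union of its
irreducible components, $E$ is the direct sum of their spans, and the
Cartan integers between different components vanish.

(F2) $\Delta$ has a base, and any base is both a basis of $E$ and a
$\ZZ$-basis of $\la\Delta\ra$. Every indivisible root is the image of
an element of the base under a product of reflections in elements of
the base. Every nonzero root is $a$ or $2a$ for some $a\in\Delta_\ind$.

\smallskip
Let $\V$ be the real span of $R$, let
$\V^0=\{v\in\V\mid(v,\V)=\{0\}\}$, and write $v\mapsto\bar v$ for the
quotient map $\V\to\bar\V=\V/\V^0$. Corollary \ref{null} gives
\begin{equation}\label{rad}
R\cap\V^0=R^0\quad\hbox{and}\quad
\V^0=\{v\in\V\mid(v,R^\times)=\{0\}\}.
\end{equation}
The counting argument of [AABGP, Chapter I] and [MY, Proposition 3.7]
now applies.

\begin{cor}\label{finite}
The image $\rb$ of $R$ is a finite root system in $\bar\V$. For
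$\beta\in R$ and $\alpha\in R^\times$, the Cartan integer of
$\bar\beta,\bar\alpha$ is $(\beta,\alpha^\vee)$.
\end{cor}

\begin{proof}
Choose $\alpha_1,\ldots,\alpha_p\in R^\times$ with the same real span
as $R^\times$. By (\ref{rad}), the image $\bar\beta$ of a root is
determined by the integers $(\beta,\alpha_j^\vee)$. Hence $\rb$ has at
most $13^p$ elements. Its nonzero elements are the $\bar\alpha$ with
$\alpha\in R^\times$. For such $\alpha$, Lemma \ref{sl2}(i),(iii) shows
that $\bar v\mapsto(v,\alpha^\vee)$ is a real valued linear form with
the three required properties.
\end{proof}

\vspace{5mm}
\section{\bf Decomposition of the core and of the root lattice}

Let $\rb_1,\ldots,\rb_k$ be the irreducible components of $\rb$; by
GR5, $k\geq1$. Put
\begin{align*}
R_i^\times&=\{\alpha\in R^\times\mid\bar\alpha\in\rb_i\},\\
R_i^0&=\{\delta\in R^0\mid\alpha+\delta\in R\hbox{ for some }
\alpha\in R_i^\times\},\qquad\Lambda_i=\la R_i^0\ra,
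\end{align*}
and let $\G_c^i$ be the subalgebra generated by the $\G_\alpha$ with
$\alpha\in R_i^\times$. By (F1) the sets $R_i^\times$ are mutually
orthogonal, so $k=1$ if $\G$ is indecomposable.

The argument for the next lemma is Azam's [A, Section 2]. It involves
only the subalgebras $\G_c^i$, and we shall not need to realize them
as cores of other GRLAs.

\begin{lem}\label{sum}
$\G_c/\cent(\G_c)\cong\bigoplus_{i=1}^k\G_c^i/\cent(\G_c^i)$.
\end{lem}

\begin{proof}
If $\alpha\in R_i^\times$ and $\beta\in R_j^\times$ with $i\neq j$,
then $\bar\alpha+\bar\beta\notin\rb$ by (F1), so
$[\G_\alpha,\G_\beta]=\{0\}$. Thus the $\G_c^i$ commute with each
other, and $(x_i)\mapsto\sum x_i$ is a homomorphism from
$\bigoplus\G_c^i$ onto $\G_c$. For $y\in\G_c^j$ we have
$[\sum x_i,y]=[x_j,y]$. So the preimage of $\cent(\G_c)$ is
$\bigoplus\cent(\G_c^i)$.
\end{proof}

Take any base of $\rb_i$ and any preimage in $R_i^\times$ of each of
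its elements. Let $\dot\Pi_i$ be the set of these preimages and
$\dot\V_i$ its real span. The quotient map sends $\dot\V_i$
isomorphically onto the span of $\rb_i$. Therefore
$$
\rd_i=\{v\in\dot\V_i\mid\bar v\in\rb_i\}
$$
is an irreducible finite root system, with base $\dot\Pi_i$ and Cartan
integers $(\db,\da^\vee)$. This lifting, and the root string and the
product of two reflections used below, are familiar from [AABGP,
Chapter II].

\begin{pro}\label{lattice}
(i) $(\rd_i)_\ind\subseteq R_i^\times\subseteq\rd_i^\times+R_i^0$.

(ii) $\la R_i^\times\ra=\la\rd_i\ra\oplus\Lambda_i$.

(iii) $\Lambda_i$ is a free abelian group of finite rank.
\end{pro}

\begin{proof}
(i) The maps $w_\alpha$, $\alpha\in\dot\Pi_i$, preserve $R$ and
restrict to the simple reflections of $\rd_i$. So (F2) gives the first
inclusion. By (F2) again, any $\alpha\in R_i^\times$ can be written as
$r\gamma+\lambda$ with $\gamma\in(\rd_i)_\ind$, $r\in\{1,2\}$ and
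$\lambda\in\V^0$. Since $\gamma\in R_i^\times$ and
$(\alpha,\gamma^\vee)=2r$, Lemma \ref{sl2}(ii) shows that
$\gamma+\lambda$ and $\lambda$ are roots. Hence $\lambda\in R_i^0$.

(ii) By (i), the left side is contained in $\la\rd_i\ra+\Lambda_i$.
Conversely, $\la\rd_i\ra=\la\dot\Pi_i\ra$, and each $\delta\in R_i^0$
is a difference $(\alpha+\delta)-\alpha$ of two elements of
$R_i^\times$. The sum is direct because $\dot\V_i\cap\V^0=\{0\}$.

(iii) Let $F$ be one of the finitely many fibers of the map
$R_i^\times\to\rb_i^\times$, and let $\Gamma_F=\la F-F\ra$. For
$\alpha,\beta,\gamma\in F$ we have
$$
\gamma+2(\alpha-\beta)=w_\alpha w_\beta(\gamma)\in F .
$$
Iterating, we get $\gamma+2\Gamma_F\subseteq R$. By GR4, $\Gamma_F$ is
a discrete subgroup of the finite dimensional real space $\V$, and so
it is finitely generated. Hence so is $\la F\ra=\ZZ\gamma+\Gamma_F$,
and so is $\la R_i^\times\ra=\sum_F\la F\ra$. By (ii), $\Lambda_i$ is
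finitely generated, and it is torsion free since it lies in $\V$.
\end{proof}

\vspace{5mm}
\section{\bf The core modulo its center}

Let $\rd$ be an irreducible finite root system and $\Lambda$ a free
abelian group of finite rank. As in [N1] and [A], a {\it Lie torus of
type} $(\rd,\Lambda)$ is a complex Lie algebra $\LL$ with the following
four properties.

\smallskip\noindent
(LT1) $\LL=\bigoplus_{\da\in\la\rd\ra,\,\lambda\in\Lambda}
\LL_{\da}^\lambda$ is graded by $\la\rd\ra\oplus\Lambda$, and
$\LL_{\da}^\lambda=\{0\}$ unless $\da\in\rd$.

\smallskip\noindent
(LT2) Let $\da\in\rd^\times$ and $\lambda\in\Lambda$. Then
$\dim\LL_{\da}^\lambda\leq1$, with equality if $\da\in\rd_\ind$ and
$\lambda=0$. Whenever $\LL_{\da}^\lambda\neq\{0\}$, there are
$e\in\LL_{\da}^\lambda$ and $f\in\LL_{-\da}^{-\lambda}$ such that
$[e,f]$ acts on each $\LL_{\db}^\mu$ as the Cartan integer
$(\db,\da^\vee)$.

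\smallskip\noindent
(LT3) $\LL_0^\lambda=\sum_{\da\in\rd^\times,\,\mu\in\Lambda}
[\LL_{\da}^\mu,\LL_{-\da}^{\lambda-\mu}]$ for every
$\lambda\in\Lambda$.

\smallskip\noindent
(LT4) $\Lambda$ is generated by those $\lambda$ for which some
$\LL_{\da}^\lambda$ is nonzero.

\begin{thm}\label{main}
Let $(\G,\fm,\hh)$ be a GRLA. For $1\leq i\leq k$, the Lie algebra
$\G_c^i/\cent(\G_c^i)$ is a centerless Lie torus of type
$(\rd_i,\Lambda_i)$. In particular, if $\G$ is indecomposable, then
$\G_c/\cent(\G_c)$ is a centerless Lie torus of type
$(\rd_1,\Lambda_1)$.
\end{thm}

In the indecomposable case $\Lambda_1$ is the group generated by the
non-isolated isotropic roots, and $(\rd_1,\Lambda_1)$ is the pair
called $(\rd,\Lambda_t)$ in [A].

\begin{proof}
Write $\K=\G_c^i$ and $\LL=\K/\cent(\K)$. The algebra $\K$ is spanned
by the elements
\begin{equation}\label{word}
[x_1,[x_2,\ldots,[x_{r-1},x_r]\ldots]],\qquad
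r\geq1,\quad x_j\in\G_{\alpha_j},\quad\alpha_j\in R_i^\times .
\end{equation}
So the root spaces grade $\K$ by
$\la R_i^\times\ra=\la\rd_i\ra\oplus\Lambda_i$, where $\Lambda_i$ is
free of finite rank (Proposition \ref{lattice}). The center of a
graded Lie algebra is graded. Hence $\LL$ is graded, with
$\LL_{\da}^\lambda$ the image of $\K\cap\G_{\da+\lambda}$. If this
space is nonzero, then the image of $\da$ in $\bar\V$ lies both in
$\rb$ and in the span of $\rb_i$, so $\da\in\rd_i$. This is LT1.

Let $\alpha=\da+\lambda$ with $\da\in\rd_i^\times$ and
$\lambda\in\Lambda_i$. If $\alpha\notin R$, then
$\LL_{\da}^\lambda=\{0\}$. If $\alpha\in R$, then
$\pm\alpha\in R_i^\times$, so $e_\alpha,f_\alpha\in\K$. The vector
$e_\alpha$ spans $\G_\alpha$, and it is not central in $\K$ since
$[e_\alpha,f_\alpha]\ne0$. Thus $\dim\LL_{\da}^\lambda=1$. By
Proposition \ref{lattice}(i), this is the case when $\da$ is
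indivisible and $\lambda=0$. Moreover $[e_\alpha,f_\alpha]$ acts on
$\LL_{\db}^\mu$ as $(\db+\mu,\alpha^\vee)=(\db,\da^\vee)$. This proves
LT2.

An element (\ref{word}) of degree $\lambda\in\Lambda_i$ has $r\geq2$,
because $\lambda$ is isotropic. It is therefore of the form $[x_1,y]$,
where $x_1$ has degree $\da+\mu$ for some $\da\in\rd_i^\times$ and
$\mu\in\Lambda_i$, and $y\in\K$ has degree $-\da+\lambda-\mu$. This
proves LT3.

We have seen that every element of $R_i^\times$ is the degree of a
nonzero element of $\LL$. These degrees generate
$\la\rd_i\ra\oplus\Lambda_i$, so their second components generate
$\Lambda_i$. This proves LT4.

Finally, $\K=[\K,\K]$, since the subalgebra $[\K,\K]$ contains the
generators $e_\alpha=\frac12[h_\alpha,e_\alpha]$. If $z\in\K$ and
$[z,\K]\subseteq\cent(\K)$, the Jacobi identity gives
$[z,\K]=[z,[\K,\K]]=\{0\}$. Hence $\LL$ is centerless.
\end{proof}

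Together with Lemma \ref{sum}, the theorem yields the general
statement.

\begin{cor}
For every GRLA $\G$, the Lie algebra $\G_c/\cent(\G_c)$ is isomorphic
to a finite direct sum of centerless Lie tori, of types
$(\rd_1,\Lambda_1),\ldots,(\rd_k,\Lambda_k)$.
\end{cor}

\begin{rem}
In [A] the grading group is also known to be a lattice, that is,
discrete. The definition of a Lie torus does not ask for this, but it
can be recovered from the proof of Proposition \ref{lattice}(iii). Let
$F$ and $F'$ be two fibers, let $\alpha,\beta\in F$ and $\gamma\in F'$,
and put $m=(\gamma,\alpha^\vee)$, which depends only on $F$ and $F'$.
Then $\gamma+m(\alpha-\beta)=w_\alpha w_\beta(\gamma)\in F'$, so
$m\Gamma_F\subseteq\Gamma_{F'}$. As $\rb_i$ is irreducible, any two
fibers are joined by a chain along which these integers $m$ are
nonzero. Hence there is an integer $N\geq1$ with
$N\Gamma_F\subseteq\Gamma_{F'}$ for all $F$ and $F'$. Every element of
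$R_i^0$ lies in some $\Gamma_F$, so $N\Lambda_i\subseteq\Gamma_{F'}$
and $\Lambda_i$ is discrete.
\end{rem}

\end{document}
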